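# The instanton limit of low-dimensional holographic baryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic baryons are usually studied by replacing bulk solitons with flat space instantons. Bolognesi and Sutcliffe tested this replacement numerically in a baby Skyrme model with small coupling $\kappa$ on a curved three-dimensional spacetime. Here we prove that it gives the ground state energies of that model exactly to first order in $\kappa$. The error per baryon is $o(\kappa)$, uniformly in the baryon number $B\ge2$ and in the density, up to any fixed multiple of the density at which solitons touch. No symmetry or crystal structure is assumed, and the limits of small coupling and infinite volume may be taken in either order. The single soliton is an exception: its size is proportional to $\sqrt\kappa\,|\log\kappa|^{-1/4}$, which corrects the $\sqrt\kappa$ law inferred from numerical fits. We also obtain an improved topological energy bound and solve the limiting problem for $B=2$.

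## 1 Introduction

In the Sakai-Sugimoto model [2] a baryon is a soliton of a five-dimensional gauge theory. At strong coupling it is much smaller than the curvature scale, and most calculations treat it as a flat space instanton. The proposed phases of dense matter known as dyonic salt [3] and baryonic popcorn [4] both rest on this approximation.

Bolognesi and Sutcliffe [1] introduced a baby Skyrme model in which the approximation can be tested. At the coupling $\kappa=0.01$ they found close agreement between simulations and selected families of sigma model instantons, for $B=1,2$ and for chains with up to three layers. Elliot-Ripley [5] extended the comparison to a vector meson model and found intermediate phases that those families miss. Both papers fit the size of the single soliton to a square root law.

Such comparisons leave open whether some other field has a lower energy. Bolognesi and Zakrzewski [6] gave a general argument for approximations of this kind, based on a finite-dimensional model, and noted that a slowly decaying instanton can invalidate it. Rigorous results for related energies include those of Döring and Melcher [7] and of Bernand-Mantel, Muratov and Simon [8] on magnetic skyrmions, and those of Woodward [9] on a regularised baby Skyrme model. These concern degree one. Dense matter requires estimates that survive as the degree tends to infinity.

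In this paper we supply such estimates for the model of [1]. Let $p$ be the exponent in its warp factor. The main result is that the least energy at charge $B$ and density $\rho$ is

$$E=4\pi B+\kappa\sqrt p\,\big(\mathcal F_0+B\,o(1)\big)\qquad(\kappa\to0),\tag{1.1}$$

uniformly for $B\ge2$ and bounded $\rho\sqrt\kappa$, including isolated solitons ($\rho=0$). Here $\mathcal F_0$ is the infimum of an explicit functional over instantons with the same charge and density. Section 2 treats fixed charge, including the exceptional case $B=1$. Section 3 proves the uniformity, by cutting an arbitrary field into strips and converting most of them into periodic instantons.

## 2 Solitons at small coupling

The spacetime metric is $H(-dt^2+dx^2)+dz^2/H$, with $H=(1+z^2)^p$. We allow the whole range $\frac25\le p\le1$ in which the curvature is finite and non-positive. The static energy of the unit vector $\phi$ is

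$$E=\frac12\int\Big(H^{-1}|\phi_x|^2+H|\phi_z|^2+\kappa^2|\phi_x\times\phi_z|^2\Big)\sqrt H\,dx\,dz.\tag{2.1}$$

A *field* is a finite energy map, locally in the Sobolev space $H^1$, that tends to $\phi_\infty=(0,0,1)$ as $z\to\pm\infty$ for almost every $x$. It may be periodic in $x$, in which case integrals are over one period. We write $\langle\cdot\rangle=1+|\cdot|$ and use $C$ for constants that may change from line to line.

Introduce the conformal coordinate $y=\int_0^z dz/H$ and put $w=\sqrt H$. Then

$$\frac{d^2w}{dy^2}=p(1+z^2)^{5p/2-2}\big(1+(3p-1)z^2\big)\ge\frac p5.\tag{2.2}$$

The range of $y$ contains $|y|<\pi/2$. When this range is bounded we extend $\phi$ by $\phi_\infty$, with zero energy density outside. Now rescale by setting

$$\varepsilon=\kappa\sqrt p,\qquad \ell=\sqrt\kappa\,p^{-1/4},\qquad \zeta=X+iY=(x+iy)/\ell,$$

and define the sigma model and charge densities

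$$e=\tfrac12|\nabla\phi|^2,\qquad q=-\phi\cdot(\phi_X\times\phi_Y),\qquad e-q=\tfrac12|\phi_X-\phi\times\phi_Y|^2.$$

Note that $|q|\le e$. The charge in a region $S$ is $Q(S)=\frac1{4\pi}\int_Sq$, and the total charge is the integer $B$. Without approximation,

$$E=4\pi B+\varepsilon F_\varepsilon,\qquad F_\varepsilon=\int\Big(\frac{e-q}{\varepsilon}+me+\frac{q^2}{2w}\Big)dX\,dY,\tag{2.3}$$

where $m=(w-1)/\varepsilon$. All three terms are non-negative. By (2.2),

$$m\ge\tfrac1{10}Y^2,\qquad m=\tfrac12Y^2+O(\ell^2Y^4)\quad\text{for }\ell|Y|\le1.\tag{2.4}$$

Let $\mathcal F_\varepsilon(B,T)$ be the infimum of $F_\varepsilon$ at charge $B\ge1$ and period $T$ in $X$, where $T=\infty$ denotes the plane.

Although the model has no mass term, Hardy's inequality on vertical lines provides one:

$$\int|\phi-\phi_\infty|^2\le4\int Y^2|\phi_Y|^2\le80F_\varepsilon .$$

Let $\sigma$ be the measure whose density is the integrand of $F_\varepsilon$ plus $e+|\phi-\phi_\infty|^2$. Since $\int e\le4\pi B+\varepsilon F_\varepsilon$, its total mass satisfies

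$$\sigma_{\rm tot}\le C(F_\varepsilon+B).\tag{2.5}$$

We shall also need to know that weak fields carry little charge. The quantity $-\phi_3q$ is the Jacobian of $(\phi_1,\phi_2)$, so it is a divergence and $\int(1-\phi_3)q=4\pi B$. In any region $S$,

$$\int_S(1-\phi_3)|q|\le\|\phi-\phi_\infty\|_{L^4(S)}^2\,\sigma(S)^{1/2}+2\varepsilon\,\sigma(S).\tag{2.6}$$

This follows from the Cauchy-Schwarz inequality where $w\le2$, and from $m>1/\varepsilon$ elsewhere.

The instantons are the solutions of $e=q$. For these the stereographic coordinate $u=(\phi_1-i\phi_2)/(1+\phi_3)$, which is $1/W$ in [1], is meromorphic in $\zeta$. The formal limit of (2.3) is

$$F_0[u]=\frac12\int(Y^2q+q^2),\qquad q=\frac{4|u'|^2}{(1+|u|^2)^2}.\tag{2.7}$$

Up to scaling this is the first order energy of [1].

On the plane, call an instanton *admissible* if $u$ is a non-zero rational function that is $O(\zeta^{-2})$ at infinity. For period $T$, call it admissible if $u$ is a non-zero rational function of $\exp(2\pi i\zeta/T)$ that vanishes as $Y\to\pm\infty$. In both cases the charge is the number of poles and is at least two. We define $\mathcal F_0(B,T)$ as the infimum of (2.7) over admissible instantons.

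From now on the value $\varepsilon=0$ is allowed. It means that $\ell=0$, $w=1$, $m=Y^2/2$ and the fields are admissible instantons.

**Proposition 1.** *An admissible instanton with poles at heights $Y_1,\dots,Y_B$ satisfies*

$$F_0=2\pi\sum_jY_j^2+\int\Big(V+\frac12q^2\Big)\ \ge\ 2\pi\sum_jY_j^2+(2\pi)^{3/2}B,\qquad V=\log\frac2{1+\phi_3}.\tag{2.8}$$

*Proof.* As $V=\log(1+|u|^2)$, we have $\Delta V=q-4\pi\sum_j\delta_j$, with a delta function at each pole. Multiplying by $Y^2/2$ and integrating by parts gives the identity. Next we use $V+q^2/2\ge q\sqrt{2V}$, as in the usual bound for a baby Skyrme model with a potential [10]. The sphere is covered $B$ times, so

$$\int q\sqrt{2V}=4\pi B\int_0^1\sqrt{-2\log t}\,dt=(2\pi)^{3/2}B.\qquad\square$$

On instantons, therefore, the curvature acts exactly as a logarithmic potential together with a harmonic trap for the centres.

Two lemmas connect $F_\varepsilon$ with $F_0$. The first is used for lower bounds.

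**Lemma 1.** *Let $\varepsilon_j\to0$, and let $\phi_j$ be fields with $\sigma_j(S)$ bounded on a vertical strip $S$ of finite width. A subsequence converges in $L^4(S)$, with gradients converging in $L^2(S)$, to a map for which $u$ is meromorphic. In particular $Q(S)$ converges. The values of $F$ and $\sigma$ on open subsets are lower semicontinuous in this limit.*

*Proof.* Take a weak limit of $\phi_j-\phi_\infty$ in $H^1(S)$. On bounded rectangles $q_j$ is bounded in $L^2$. The components of $\phi_X\times\phi_Y=-q\phi$ are Jacobians, so they converge as distributions and hence weakly in $L^2$. As $\phi_j$ converges strongly on these rectangles, $q_j\rightharpoonup q$ there.

By (2.4) the region $|Y|>R$ contributes $O(R^{-2})$ to $\int_S e_j$. Therefore

$$\int_Se\le\lim\int_Se_j=\lim\int_Sq_j=\int_Sq\le\int_Se .$$

Thus the gradients converge strongly and $e=q$. This equation implies $\Delta\phi=2\phi_X\times\phi_Y$, whose $H^1$ solutions are smooth [11], so $u$ is meromorphic.

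The inequality $|\phi-\phi_\infty|^2\le|Y|^{-1}\int Y^2|\phi_Y|^2dY$ shows that the $H^1$ norm of $\phi_j-\phi_\infty$ on a unit square beyond height $R$ is $O(R^{-1/2})$. Summing the Sobolev inequality over these squares makes the $L^4$ tails uniformly small, which gives convergence in $L^4(S)$. Lower semicontinuity follows from the weak convergence and (2.4). $\square$

The same proof applies to strips whose widths converge to a positive limit, after stretching $X$ by factors that tend to one.

For upper bounds we superpose instantons. For any function $u$ put $s[u]=2|\partial u|/(1+|u|^2)$, where $\partial=\partial/\partial\zeta$. Then $s^2=q$ when $u$ is meromorphic. Since $\log(1+|u|^2)$ is a 1-Lipschitz function of $u$,

$$s[u+h]\le\exp(|h|)\,s[u]+2|\partial h|.\tag{2.9}$$

Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$.

**Lemma 2.** *Let $u=\sum_kv_k(\zeta-X_k)$, with the $v_k$ drawn from a fixed finite list of admissible planar instantons. Suppose that the real points $X_k$, and also the poles of different terms, are separated by at least a fixed distance. For small $\varepsilon\ge0$, the integrand of $F_\varepsilon$ for the field $\chi(\ell|Y|)u$ is at most*

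$$C\langle Y\rangle^{-1}\Sigma,\qquad\Sigma=\sum_k\langle\zeta-X_k\rangle^{-2}.\tag{2.10}$$

*Proof.* We have $\Sigma\le C/\langle Y\rangle$. Outside small fixed discs about the poles, $|u|\le C\Sigma$ and $|u'|\le C\Sigma/\langle Y\rangle$. Inside these discs $q$ is bounded, by (2.9). Hence $e\le C\Sigma^2/\langle Y\rangle^2$ everywhere, also after the cutoff. The term $e-q$ is supported where $\frac12\le\ell|Y|\le1$, and there $\varepsilon^{-1}\le CY^2$. The integrand is therefore at most $C\Sigma^2$. $\square$

Each term in (2.10) is integrable over the plane. By dominated convergence, the energy of a finite superposition tends to $\sum_kF_0[v_k]$ as $\varepsilon\to0$ and the separations diverge. In particular $\mathcal F_0(B,\infty)$ is subadditive in $B$.

We first consider $B=1$, where there is no admissible instanton. The strategy follows [8], and uses the rigidity theorem proved there. It states that for every degree one map from the plane to the sphere with $\int e<\infty$, there is a degree one harmonic map $\phi_0$ such that

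$$\int|\nabla(\phi-\phi_0)|^2\le C\delta,\qquad\delta=\int(e-q).\tag{2.11}$$

The density of $\phi_0$ is $q_0=4\mu^2/(\mu^2+r^2)^2$, where $\mu$ is its size and $r$ is the distance from its centre.

**Theorem 1.** *Let $\Lambda=\log(1/\kappa)$. As $\kappa\to0$, the least energy of charge one on the plane is*

$$E=4\pi+4\pi\kappa\sqrt{\tfrac{2p}3\big(\Lambda+\tfrac12\log\Lambda+O(1)\big)}.\tag{2.12}$$

*For every field with $F_\varepsilon\le\mathcal F_\varepsilon(1,\infty)+1$, the left side of (2.11) is $O(\kappa\sqrt\Lambda)$ and the unscaled size of $\phi_0$ is*

$$\ell\mu=\Big(\frac8{3p\Lambda}\Big)^{1/4}\sqrt\kappa\,\big(1+o(1)\big).\tag{2.13}$$

*Proof.* For the upper bound take $u=\mu\chi(\ell|\zeta|)/\zeta$ with $\mu^2$ of order $\Lambda^{-1/2}$. The cutoff region and the error term in (2.4) contribute $O(\mu^2)$. Integrating $\frac12Y^2q_0$ and $\frac12q_0^2$ gives

$$F_\varepsilon\le\pi\mu^2(\Lambda-\log\mu^2+C)+\frac{8\pi}{3\mu^2}.\tag{2.14}$$

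For the lower bound we may therefore assume $F_\varepsilon\le C\sqrt\Lambda$, so that $\delta\le C\kappa\sqrt\Lambda$. Let $Y_0$ be the height of the centre of $\phi_0$. The region $|Y|\ge|Y_0|+\mu$ contains at least a fixed amount of the sigma model energy of $\phi_0$, and hence of $\phi$. By (2.4), $\mu^2+Y_0^2\le C\sqrt\Lambda$.

On the disc $r<\mu\ell^{-1/2}$ we have $w=1+O(\kappa^{1/3})$. Integrate $q^2/(2w)\ge qq_0-wq_0^2/2$ over this disc. Since $q_0\le4/\mu^2$ and $\int|q-q_0|\le C\sqrt\delta$,

$$\int\frac{q^2}{2w}\ge\frac{8\pi}{3\mu^2}\big(1-C\kappa^{1/3}\big).\tag{2.15}$$

In particular $\mu^{-2}\le C\sqrt\Lambda$, so the error in (2.15) is $O(\mu^2)$.

On the larger disc $D=\{r<1/(2\ell)\}$ these bounds give $\ell^2\int_DY^4q_0\le C\mu^2$. Use $e\ge q_0+\nabla\phi_0\cdot\nabla(\phi-\phi_0)$, and estimate the cross term by (2.11) and Young's inequality. The result is

$$\int me\ge\frac12\int_DY^2q_0-\frac\delta\varepsilon-C\ell^2\int_DY^4q_0\ \ge\ \pi\mu^2(\Lambda-\log\mu^2-C)-\frac\delta\varepsilon .$$

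The first term of (2.3) cancels the last term here, so

$$F_\varepsilon\ge\pi\mu^2(\Lambda-\log\mu^2-C)+\frac{8\pi}{3\mu^2}.\tag{2.16}$$

This forces $\mu^2$ to be of order $\Lambda^{-1/2}$, and then $-\log\mu^2=\frac12\log\Lambda+O(1)$. Minimizing (2.14) and (2.16) gives (2.12). Within a bounded distance of the minimum, the ratio of the two terms in (2.16) must tend to one, which gives (2.13). $\square$

For $p=\frac12$ the coefficient of $\sqrt\kappa$ in (2.13) changes only from $1.04$ to $0.87$ as $\kappa$ falls from $10^{-2}$ to $10^{-4}$. This slow variation explains why the constant $0.96$ fitted the data of [1] over that range.

**Theorem 2.** *Fix $B\ge2$, and let $\varepsilon_j\to0$ and $T_j\to T\in(0,\infty]$. Then*

$$\mathcal F_{\varepsilon_j}(B,T_j)\to\mathcal F_0(B,T).$$

*Any fields for which $F_{\varepsilon_j}$ tends to this value have a subsequence that converges in the sense of Lemma 1. If $T<\infty$ the limit is a minimizing admissible instanton. If $T=\infty$ the convergence holds about finitely many centres that move apart along the $X$-axis. The limits are then admissible instantons whose charges sum to $B$ and whose energies sum to $\mathcal F_0(B,\infty)$.*

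*Proof.* For the upper bound take any admissible instanton. If $T<\infty$, dilate it by $T_j/T$ and multiply by $\chi(\ell|Y|)$. The energy converges because the decay is exponential. If $T=\infty$, apply Lemma 2 to its translates by multiples of $T_j$, or to the instanton itself when $T_j=\infty$.

For the lower bound take fields with bounded $F_{\varepsilon_j}$, and apply Lemma 1 on an increasing sequence of strips. A meromorphic limit has finite spherical area, per period or on the plane, so Picard's theorem excludes essential singularities. It also has $\phi-\phi_\infty\in L^2$, so it is either zero or admissible. This settles the case $T<\infty$.

For $T=\infty$ we use concentration compactness [12]. Suppose there are strips of unit width on which $\|\phi_j-\phi_\infty\|_{L^4}$ does not tend to zero, and whose distance (modulo $T_j$) from all centres already chosen diverges. Take these strips as a new centre and pass to a subsequence. The limit about this centre is admissible and has $\int e\ge8\pi$. Since $\int e_j\to4\pi B$, the process ends after at most $B/2$ steps.

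Now consider the region at horizontal distance more than $R$ from every centre. The largest $L^4$ norm on a unit strip in this region tends to zero as $j\to\infty$ and then $R\to\infty$. By the Sobolev inequality on each strip and (2.5), so does the $L^4$ norm on the whole region. By (2.6) the region contributes nothing to $\int(1-\phi_3)q$ in the limit. The charges of the limits $u_i$ therefore sum to $B$, and

$$\liminf F_{\varepsilon_j}\ge\sum_iF_0[u_i]\ge\mathcal F_0(B,\infty)$$

by subadditivity. $\square$

It follows that minimizers on the plane exist for $B=1,2,3$ when $\kappa$ is small. For $B=2,3$ the proof allows only one centre. Together with Theorem 1, this shows that every nearly minimal field has $\int e\le\pi$ outside one common disc, after a translation in $X$. At fixed $\kappa$, take a weak limit of such a minimizing sequence. The charge in the disc converges as in Lemma 1, so the total charge changes by at most $\frac12$ and hence not at all. The energy is weakly lower semicontinuous, so the limit is a minimizer.

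For $B=2$ the limiting problem can be solved without the expansion in the separation used in [1]. An admissible instanton is the reciprocal of a quadratic. The integral in (2.8) is invariant under Euclidean motions, so both poles lie on the axis at a minimum. Up to a phase and a translation,

$$1/u=W=(\zeta^2-a^2)/\mu^2,\qquad a\ge0 .$$

Integrals over this family reduce to complete elliptic integrals, as in Ward's calculation of its metric [13].

**Proposition 2.** *Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of modulus $k$, and put*

$$G=(7+k^2)\mathsf E-4(1-k^2)\mathsf K,\qquad\Theta=\frac{(\mathsf E-k)\,G}{1-k^2}.$$

*The function $\Theta$ has a unique minimum on $[0,1)$, and it is interior. At this point*

$$\mathcal F_0(2,\infty)=8\pi\sqrt{\Theta/3},\qquad\mu^4=\frac{4G}{3(\mathsf E-k)},\qquad\frac{a^2}{\mu^2}=\frac k{\sqrt{1-k^2}}.\tag{2.17}$$

*Proof.* Put $c=a^2/\mu^2$ and $k=c/\sqrt{1+c^2}$. Polar coordinates about $W=-c$ give

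$$J(t)=\int\frac{|W+c|\,d^2W}{(t+|W|^2)^2}=\frac\pi t\int_0^{\pi/2}\sqrt{t+c^2\sin^2\vartheta}\,d\vartheta .$$

Use $W$ as the integration variable in (2.7), with $2Y^2=\mu^2(|W+c|-\operatorname{Re}W-c)$ and $q=16\mu^{-2}|W+c|(1+|W|^2)^{-2}$. This yields

$$F_0=2\mu^2\big(J(1)-\pi c\big)+\frac{32J''(1)}{3\mu^2}=\frac{2\pi}{\sqrt{1-k^2}}\Big(\mu^2(\mathsf E-k)+\frac{4G}{3\mu^2}\Big).$$

Minimizing over $\mu$ gives (2.17). For uniqueness, write

$$\Theta=\frac G{1+k}+G\int_0^{\pi/2}\frac{\sin^2\vartheta\,d\vartheta}{\sqrt{1-k^2\sin^2\vartheta}+\cos\vartheta}.$$

Differentiation gives $(kG')'=9k\mathsf E$, with $(G,G',G'')\to(8,6,3)$ as $k\to1$. The non-constant Taylor coefficients of $\mathsf E$ are non-positive, so $G'''\le0$ and $G''\ge3$. Thus $G$ is positive, increasing and convex. The integral has the same properties, so the second term of $\Theta$ is convex.

For the first term, $(1+k)^3(G/(1+k))''$ has derivative $(1+k)^2G'''\le0$ and tends to $4$ at $k=1$, so it is positive. Hence $\Theta$ is strictly convex. Finally, $\Theta'(0)<0$ and $\Theta\to\infty$ as $k\to1$. $\square$

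The power series for $\mathsf E$ and $\mathsf K$ give $k\approx0.268$ and $\mathcal F_0(2,\infty)\approx37.9$. For $p=\frac12$ and $\kappa=0.01$ this means $\ell a\approx0.095$ and $\ell\mu\approx0.18$, which are the values found by numerical minimization in [1]. The first order energy is $E/8\pi\approx1.0107$, and the simulation in [1] gave $1.0105$.

## 3 Dense matter at small coupling

We now let the charge grow. The rescaled density is $n=B/T=\rho\ell$. The chains with $2.8\le\rho\le20$ shown in [1] have $n$ between about $0.3$ and $2.4$. Define the instanton equation of state by

$$f(n)=\inf\big\{F_0[u]/b:\ u\text{ admissible, with charge }b\text{ and finite period }t,\ b/t>n\big\}.\tag{3.1}$$

It is finite for every $n\ge0$ and depends on neither $\kappa$ nor $p$.

**Theorem 3.** *If $\varepsilon_j\to0$, $B_j\to\infty$ and $B_j/T_j\to n\in[0,\infty)$, at any relative rates, then*

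$$\mathcal F_{\varepsilon_j}(B_j,T_j)/B_j\to f(n).$$

We begin with the upper bound. Take an instanton $u$ as in (3.1), and let $v$ be the sum of its principal parts in $0\le X<t$. The residues sum to zero, because $u$ vanishes at both ends of the cylinder. Thus $v$ is admissible on the plane, and $u=\sum_{k\in\mathbb Z}v(\zeta-kt)$ by Liouville's theorem.

Write $B_j=N_jb+r_j$ with $2\le r_j\le b+1$, and form

$$\sum_{k=1}^{N_j}v(\zeta-kt)+\big(\zeta-(N_j+2)t\big)^{-r_j}.$$

For large $j$ we have $(N_j+3)t\le T_j$. Sum the translates of this function by multiples of $T_j$, when $T_j$ is finite, and apply Lemma 2. By dominated convergence, the energy in a cell far from the ends of the chain tends to $F_0[u]$. By (2.10) the rest of the period contributes $o(N_j)$. Hence

$$\limsup\mathcal F_{\varepsilon_j}(B_j,T_j)/B_j\le f(n).\tag{3.2}$$

The same construction at $\varepsilon=0$, using long stretches of two different instantons, shows that $f$ is convex in the length per baryon $1/n$. It is also non-increasing in this variable. For $n>0$ a supporting line therefore provides a chemical potential $\lambda>0$ and a pressure $P\ge0$ such that $f(n)=\lambda-P/n$ and

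$$F_0[u]\ge\lambda b-Pt\quad\text{for every admissible instanton of charge }b\text{ and finite period }t.\tag{3.3}$$

For $n=0$, (3.3) holds with $\lambda=f(0)$ and $P=0$.

The task is to extend (3.3) to arbitrary fields. Lemma 1 makes a field nearly meromorphic on a strip, but does not make it periodic. An ordinary cutoff is too costly, because departures from $e=q$ are weighted by $1/\varepsilon$. We therefore cut along wedges and restore meromorphy by solving a $\bar\partial$ equation. A related gluing of rational functions to entire curves appears in [14].

On the strip $S=\{0<X<A\}$ define

$$d=\min(X,A-X),\qquad K=\{d<4\langle Y\rangle,\ |Y|<A\},$$

$$\gamma=\frac{1_K}{\langle Y\rangle}+\frac1A,\qquad\omega=\Big(\frac A{\langle Y\rangle}\Big)^{1/2}1_K+\frac1{\sqrt{1+d}}.$$

The weight $\gamma$ decides whether a cut is possible, and $\omega$ measures its cost.

**Lemma 3.** *For each $\theta\in(0,1)$ there are constants $A_0,C_\theta\ge1$ with the following property. Let $A\ge A_0$ and $\varepsilon=0$, and let $u$ be meromorphic on $S$ with $\int_S\gamma\,d\sigma\le1/\theta$. Then there is a function $\tilde u$ with $\tilde u(\zeta+A)=-\tilde u(\zeta)$, which is zero or an admissible instanton of period $2A$, such that on $S$*

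$$\max\big\{F_0[\tilde u]-F_0[u],\ Q[u]-Q[\tilde u]\big\}\le\theta\,\sigma(S)+C_\theta\int_S\omega\,d\sigma.\tag{3.4}$$

*Proof.* The constant $C_\theta$ may increase from line to line, but never depends on $A$ or $u$. We use Dufresnoy's inequality [15]: if a meromorphic function has $\int_Dq\le2\pi$ on a disc $D$ of radius $r$, then $q\le Cr^{-2}\int_Dq$ at the centre.

*The cutoff.* Start with $\eta=\chi(\langle Y\rangle/d)$, which varies only on $Z_0=\{\langle Y\rangle\le d\le2\langle Y\rangle\}$. About a point of $Z_0$ with $|Y|\ge1$, the disc $D$ of radius $\langle Y\rangle/4$ lies in $K$. Hence $\sigma(D)\le C_\theta\langle Y\rangle$. Both $\int_Dq$ and the mean of $|\phi-\phi_\infty|^2$ over $D$ are then at most $C_\theta/\langle Y\rangle$. For large $|Y|$, Dufresnoy's inequality bounds the oscillation of $\phi$ on the concentric disc of half the radius by $C_\theta\langle Y\rangle^{-1/2}$. So there is a height $Y_*$, depending only on $\theta$, such that

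$$|u|\le C_\theta\langle Y\rangle^{-1/2}\le1\quad\text{on }Z_0\cap\{|Y|\ge Y_*\}.$$

Below this height $Z_0$ may contain poles. For large $A_0$, the set $K\cap\{|Y|<Y_*+1\}$ consists of two fixed domains, one at each edge. On these $\int q^2\le C_\theta$, so $\int q$ is uniformly small on small discs. By Dufresnoy's inequality the possible functions $u$ form a normal family. No limit is identically infinite, because of the bound at height $Y_*$.

For each function in the closure of this family, multiply $\eta$ by a smooth factor that vanishes near its poles in $Z_0$ and equals one outside small discs around them. The same cutoff works for all nearby functions, so by compactness finitely many cutoffs suffice. We obtain a Lipschitz function $\eta$ such that the closure $Z$ of $\{0<\eta<1\}$ lies in $K$, and on $Z$

$$|u|\le C_\theta\langle Y\rangle^{-1/2},\qquad|u|\le C_\theta|\phi-\phi_\infty|,\qquad|\nabla\eta|\le C_\theta\langle Y\rangle^{-1}.\tag{3.5}$$

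*The correction.* The function $\eta u$ has compact support in $S$. Extend it antiperiodically and set

$$g=u\,\bar\partial\eta,\qquad h(\zeta)=\int_S\frac{g(\xi)\,d^2\xi}{A\sin\big(\pi(\zeta-\xi)/A\big)},\qquad\tilde u=\eta u-h.$$

Then $\bar\partial h=g$, so $\tilde u$ is meromorphic. It is antiperiodic and decays exponentially as $Y\to\pm\infty$, so it is zero or admissible.

The kernel is bounded by the reciprocal of the distance from $\zeta-\xi$ to $A\mathbb Z$. By (3.5), $|g|\le C_\theta(\langle\xi\rangle^{-3/2}+\langle\xi-A\rangle^{-3/2})$. It follows that

$$|h|\le C_\theta(1+d)^{-1/2}.\tag{3.6}$$

By scaling, the kernel has norm $CA^{1/5}$ in $L^{5/3}(S)$. Also $\langle Y\rangle^{-3/4}$ has norm at most $CA^{1/20}$ in $L^{5/2}(K)$. Young's convolution inequality, Hölder's inequality and (3.5) give

$$\|h\|_2^2\le CA^{2/5}\|g\|_{10/9}^2\le CA^{1/2}\int_K\langle Y\rangle^{3/2}|g|^2\le C_\theta\int_S\omega\,d\sigma .$$

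For decaying antiperiodic functions $\psi$ we have $\|\partial\psi\|_2=\|\bar\partial\psi\|_2$. We also have the Calderón-Zygmund inequality $\|\partial\psi\|_4\le C\|\bar\partial\psi\|_4$, whose constant is independent of $A$ by scaling. Taking $\psi=Yh$ gives $\|Y\partial h\|_2\le\|Yg\|_2+\|h\|_2$. Taking $\psi=h$ as well, and using (3.5), we find

$$\int_S\big(\langle Y\rangle^2|\partial h|^2+|\partial h|^4\big)\le C_\theta\int_S\omega\,d\sigma.\tag{3.7}$$

*The comparison.* Put $s=s[\eta u]$. Outside $Z$ this equals $\eta\sqrt q$, with $\eta$ equal to $0$ or $1$. On $Z$ it is at most $C_\theta(\sqrt q+|\phi-\phi_\infty|/\langle Y\rangle)$. Since $\omega\ge\frac12$ on $K$,

$$\int_Z(\langle Y\rangle^2s^2+s^4)\le C_\theta\int_S\omega\,d\sigma .$$

The set where $s^2\ne q$ lies in $K\cup\{|Y|\ge A\}$, and the integral of $q$ over this set is at most $C\int_S\omega\,d\sigma$. Thus replacing $q$ by $s^2$ raises the energy, or lowers the charge, by at most $C_\theta\int_S\omega\,d\sigma$.

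Let $\tilde q$ be the charge density of $\tilde u$. Applying (2.9) in both directions gives $|\sqrt{\tilde q}-s|\le C_\theta|h|s+2|\partial h|$. By Young's inequality, for $i=1,2$,

$$|\tilde q^{\,i}-s^{2i}|\le\theta s^{2i}+C_\theta\big(|h|^{2i}s^{2i}+|\partial h|^{2i}\big).$$

By (3.6), $|h|^{2i}\le C_\theta\min(1,\omega)$. Integrating with the weights in $F_0$ and $Q$, and using (3.7), proves (3.4). $\square$

The cost in (3.4) need not be small for a given cut. We make it small by averaging over both the position and the width of the strips.

**Proposition 3.** *Assume (3.3). For each $\theta\in(0,1)$ there are $\varepsilon_0,T_0>0$ such that every field with $0\le\varepsilon\le\varepsilon_0$, $T\ge T_0$ and $B\ge1$ satisfies*

$$F_\varepsilon\ge\lambda B-PT-C\theta(F_\varepsilon+B).\tag{3.8}$$

*The constant $C$ does not depend on $\theta$. When $P=0$ the case $T=\infty$ is included, with $PT=0$.*

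*Proof.* Take $A_0$ and $C_\theta$ from Lemma 3. Choose an integer $N\ge C_\theta/\theta$ and put $T_0=2^NA_0$. We use the $N$ widths of the form $A=2^{-i}T$ that lie in $[A_0,T_0)$. If $T=\infty$ we use $A=2^iA_0$ with $0\le i<N$. Partition the period, or the plane, into strips of width $A$, with an arbitrary offset.

We claim that for small $\varepsilon$ and almost every offset, each strip satisfies

$$F_\varepsilon(S)-\lambda Q(S)+PA\ge-C\int_S\big(\theta+\theta A\gamma+C_\theta\omega\big)d\sigma-C\,\sigma_\partial(S).\tag{3.9}$$

Here $\sigma_\partial(S)$ is the line integral of the density of $\sigma$ along the two edges. There are three cases.

(i) Suppose $\int_S\gamma\,d\sigma>1/\theta$. The integrand of $F_\varepsilon-\lambda Q$ is non-negative wherever $m\ge\lambda/4\pi$. Elsewhere $|Y|\le C$ and $w\le2$, so the integrand is at least $q^2/4-\lambda q/4\pi\ge-C$. The left side of (3.9) is therefore at least $-CA\ge-C\theta A\int_S\gamma\,d\sigma$.

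(ii) Suppose $\sigma(S)<\theta^2$. The Sobolev inequality gives $\|\phi-\phi_\infty\|_{L^4(S)}^2\le C\sigma(S)$, uniformly for $A\ge1$. For $\varepsilon\le\theta$, (2.6) then bounds $\int_S(1-\phi_3)|q|$ by $C\theta\sigma(S)$. By Stokes' theorem $|\int_S\phi_3q|\le\sigma_\partial(S)$. These two bounds on the charge imply (3.9).

(iii) Suppose $\int_S\gamma\,d\sigma\le1/\theta$ and $\sigma(S)\ge\theta^2$. For sufficiently small $\varepsilon$ we claim that

$$F_\varepsilon(S)-\lambda Q(S)+PA+(1+\lambda)\int_S(\theta+C_\theta\omega)\,d\sigma>-\theta^3.\tag{3.10}$$

Otherwise take counterexamples with $\varepsilon_j\to0$ and $A_j\to A\in[A_0,T_0]$. They have $\sigma_j(S)\le T_0/\theta$, so Lemma 1 gives a meromorphic limit. The weights are continuous apart from the indicator of the open set $K$, so their integrals are lower semicontinuous. The limit therefore satisfies the hypothesis of Lemma 3, and the left side of (3.10) is at most $-\theta^3$ for it.

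However, (3.3) and antiperiodicity give $F_0[\tilde u]\ge\lambda Q[\tilde u]-PA$ on $S$. By (3.4) the left side of (3.10) is then non-negative, which is a contradiction. Since $\theta^3\le\theta\sigma(S)$, (3.10) implies (3.9).

Now sum (3.9) over the strips and average over the offset. A point at height $Y$ lies in $K$ with probability at most $8\langle Y\rangle/A$. The averaged weights therefore satisfy

$$A\bar\gamma\le9,\qquad\bar\omega\le8\Big(\frac{\langle Y\rangle}A\Big)^{1/2}1_{\{|Y|<A\}}+\frac3{\sqrt A}.$$

The edge terms average to $2\sigma_{\rm tot}/A$.

The widths form a geometric progression, so the sum of $\bar\omega+2/A$ over all $N$ of them is bounded by an absolute constant, for every $Y$. Averaging over the widths gives

$$F_\varepsilon-\lambda B+PT\ge-C\big(\theta+C_\theta/N\big)\sigma_{\rm tot}.$$

The choice of $N$ and (2.5) complete the proof. $\square$

To finish the proof of Theorem 3, apply (3.8) to nearly minimal fields. For these $F_{\varepsilon_j}/B_j$ is bounded, by (3.2), and $T_j\to\infty$. Divide by $B_j$, let $j\to\infty$ and then let $\theta\to0$. The resulting lower bound is $\lambda-P/n=f(n)$ for $n>0$, and $\lambda=f(0)$ for $n=0$. $\square$

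We can now give the precise form of (1.1).

**Theorem 4.** *For every $n_*\in(0,\infty)$,*

$$\lim_{\varepsilon\to0}\ \sup_{B\ge2,\ \ B/n_*\le T\le\infty}\ \frac{|\mathcal F_\varepsilon(B,T)-\mathcal F_0(B,T)|}B=0.$$

*Proof.* Any sequence $(\varepsilon_j,B_j,T_j)$ in this range with $\varepsilon_j\to0$ has a subsequence covered by Theorem 2 or Theorem 3. Apply that theorem once with the couplings $\varepsilon_j$ and once with all couplings zero. The two limits are the same. $\square$

The same argument shows that $\mathcal F_0(B,T)/B$ is bounded in this range. Comparison with Theorem 1 then gives the binding energy per baryon, relative to separated single solitons:

$$4\pi\kappa\sqrt{\tfrac{2p}3\log(1/\kappa)}+O(\kappa).$$

Its leading term is the same for every $B\ge2$ and at every density in the range.

Combining Theorem 4 with Proposition 1 improves the bound $E\ge4\pi B$ of [1] to

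$$E\ge4\pi B\Big(1+\kappa\sqrt{\pi p/2}-o(\kappa)\Big),$$

with the same uniformity. For $p=\frac12$ and $\kappa=0.01$ the explicit terms in the bracket equal $1.0089$. The optimal chain in [1] has $E/(4\pi B)=1.0097$, so these terms account for about nine tenths of its excess energy.

## 4 Conclusion

For the holographic baby Skyrme model we have shown that minimizing over instantons gives the ground state energy to first order in $\kappa$, uniformly in the charge $B\ge2$ and in bounded rescaled density. In infinite volume the energy per baryon is

$$4\pi+\kappa\sqrt p\,f\big(\rho\sqrt\kappa\,p^{-1/4}\big)+o(\kappa),$$

so one function describes every allowed warp factor. At this order, the competition between dyonic salt, baryonic popcorn and any other phase is a minimization problem for rational functions. The single soliton falls outside this description and obeys the logarithmic laws (2.12) and (2.13).

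Some questions remain open. The compactness arguments give no rate for the error in Theorem 4, and they do not cover densities with $\rho\sqrt\kappa\to\infty$. We have not identified the crystals that determine $f$. For $B\ge4$ we have not excluded a limit consisting of several clusters, although none of them can have charge one. It would also be interesting to find an analogue of Lemma 3 for self-dual gauge fields, which would be a step towards the same result in the Sakai-Sugimoto model.
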